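\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\err}{\mathrm{err}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The optimal error of Whitham's approximation for a Klein-Gordon-Boussinesq model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We justify the long wave Whitham approximation of a Klein-Gordon-Boussinesq system for all bounded Lipschitz continuous solutions of Whitham's equations which stay uniformly inside the hyperbolic region. Neither smallness nor spatial decay is assumed. For initial data in $W^{\alpha,\infty}$, $1\le\alpha\le3$, the error in the sup norm is $\cO(\eps^{2\alpha/3})$. This exponent is optimal for every $\alpha$, and no non-constant solution is approximated with an error $o(\eps^2)$. For $\alpha>1$ the estimate does not extend to the boundary of the hyperbolic region. The proof combines a series of regularized amplitude systems, estimated on windows of growing length, with an energy estimate.
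\end{abstract}

\section{Introduction}

The Klein-Gordon-Boussinesq (KGB) system
\begin{equation}\label{kgb}
\begin{aligned}
\p_t^2u&=\p_x^2u+\p_t^2\p_x^2u+\p_x^2\big((u+v)^2\big),\\
\p_t^2v&=\p_x^2v-2v-(u+v)^2,
\end{aligned}
\end{equation}
with $x,t,u,v\in\R$, is a model problem for long wave limits. Besides the curves of eigenvalues $\pm k/\sqrt{1+k^2}$ through the origin it has the curves $\pm\sqrt{2+k^2}$. Spectra of this kind arise in periodic media and in the modulation of periodic wave trains, see \cite{DSS}.

The Whitham ansatz reads $(u,v)(x,t)=(U,V)(X,T)$ with $X=\eps x$, $T=\eps t$ and $0<\eps\ll1$. At leading order the second equation gives $2V+S^2=0$, where $S=U+V$. The branch through the origin is
\[
S=\sqrt{1+2U}-1,\qquad V=H(U)=-S^2/2,\qquad U>-1/2 .
\]
The first equation then gives $\p_T^2U=\p_X^2p(U)$ with $p(U)=U+S^2$, that is, Whitham's equations
\begin{equation}\label{whitham}
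\p_TU=\p_XW,\qquad \p_TW=\p_Xp(U).
\end{equation}
Their characteristic speeds $\pm c(U)$ satisfy
\[
c^2=p'(U)=\frac{1+3S}{1+S}.
\]
Hence \eqref{whitham} is strictly hyperbolic exactly for $S>-1/3$, or equivalently for $U>-5/18$.

D\"ull, Sanei Kashani and Schneider \cite[Theorem 1.1]{DSS} proved that for every sufficiently small solution $U\in C([0,T_0],H^5)$ there are solutions of \eqref{kgb} which stay $\cO(\eps^{3/2})$-close to $(U,V)$ in the sup norm for $0\le t\le T_0/\eps$. Our aim is to find the true size of this error, without smallness and down to Lipschitz regularity.

Let $1\le\alpha\le3$, $\delta\ge0$, $M,T_0>0$ and $\Sigma=\R\times[0,T_0]$. We write $\cW=\cW(\alpha,\delta,M,T_0)$ for the set of Lipschitz continuous solutions $(U,W)$ of \eqref{whitham} on $\Sigma$ with $U\ge-5/18+\delta$ and
\begin{equation}\label{class}
\|U\|_{L^\infty(\Sigma)}+\|\p_X(U,W)\|_{L^\infty(\Sigma)}+\|\p_X(U,W)(\cdot,0)\|_{W^{\alpha-1,\infty}}\le M .
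\end{equation}
Here $W^{\theta,\infty}$ is the H\"older space if $\theta$ is not an integer. For $\alpha=1$ nothing beyond Lipschitz continuity is required.

\begin{theorem}\label{main}
Let $1\le\alpha\le3$ and let $\delta,M,T_0>0$ be arbitrary. There exist $\eps_0,C>0$ such that for all $(U,W)\in\cW$ and $\eps\in(0,\eps_0)$ the system \eqref{kgb} has a smooth solution with
\begin{equation}\label{mainest}
\sup_{t\in[0,T_0/\eps]}\ \sup_{x\in\R}\big|(u,v)(x,t)-(U,H(U))(\eps x,\eps t)\big|\le C\eps^{2\alpha/3}.
\end{equation}
\end{theorem}

No other choice of solutions does better. Let $\err(U,\eps)$ be the infimum of the left hand side of \eqref{mainest} over all bounded distributional solutions of \eqref{kgb}, and let $\err(\cW,\eps)$ be the supremum of $\err(U,\eps)$ over $\cW$.

\begin{theorem}\label{sharp}
Let $1\le\alpha\le3$ and $M,T_0>0$.
\begin{enumerate}
\item[{\rm a)}] If $0\le\delta<5/18$, then $\liminf_{\eps\to0}\eps^{-2\alpha/3}\err(\cW,\eps)>0$.
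\item[{\rm b)}] If $\delta=0$, $\alpha>1$ and $M\ge1$, then $\eps^{-2\alpha/3}\err(\cW,\eps)\to\infty$ as $\eps\to0$.
\item[{\rm c)}] If $(U,W)\in\cW$ and $U$ is not constant, then $\liminf_{\eps\to0}\eps^{-2}\err(U,\eps)>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $U\in C([0,T_0],H^5)$ solves $\p_T^2U=\p_X^2p(U)$ and $\inf U>-5/18$, then $\p_TU\in C([0,T_0],H^3)$. So \eqref{whitham} defines a possibly unbounded $W$, and \eqref{class} holds with $\alpha=3$. Thus Theorem \ref{main} contains \cite[Theorem 1.1]{DSS}, removes its smallness condition, and replaces $\eps^{3/2}$ by the optimal order $\eps^2$. It also covers periodic waves, fronts and solutions with corners.
\end{remark}

The exponent has the following origin. The leading term neglected in \eqref{whitham} is a dispersion of size $\eps^2\p_X^3$. On times $T=\cO(1)$ it destroys structures of width $\ell\sim\eps^{2/3}$, and these have amplitude $\ell^\alpha$. We therefore mollify the initial data on the scale $\ell$ and let them evolve by an amplitude system which contains the dispersive corrections. This system is derived in Section \ref{sec2}.

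The difficulty is to estimate its solutions in the sup norm. The Airy group is unbounded on $L^\infty$, and a detour through $L^2$ costs a power of $\eps$. Moreover, for $\alpha=1$ dispersion and nonlinearity are of the same order on the scale $\ell$. In Section \ref{sec3} we switch on the dispersion one dyadic range of wave numbers at a time. Waves with wave number at most $2^n/\ell$ drift from the characteristics by at most $\cO(4^n\ell)$. So the $n$-th system obeys uniform $L^2$ estimates on windows of this length which move with the characteristics. Returning to the sup norm costs a factor $2^{3n/2}$, but no power of $\eps$, and the $n$-th correction decays faster than this factor grows. The resulting residual is small enough for the energy estimate of Section \ref{sec4}. Theorem \ref{sharp} is proved in Section \ref{sec5}.

Two remarks on earlier work follow.

\begin{remark}
The proof in \cite{DSS} uses infinitely many normal form transformations, and its authors anticipated that a Hamiltonian structure could replace them. Bauer, D\"ull and Schneider \cite{BDS} used such an energy to justify the Whitham limit of homogeneous and spatially periodic Boussinesq equations for small solutions in Sobolev spaces. The Hamiltonian of KGB systems is given in \cite{DEM}. Our energy is a localized version of its second variation, as in \cite{BDS} and in the relative entropy method \cite{Da}.

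For NLS equations Whitham's equations were justified for analytic data in \cite{DS,BKS} and, in the hyperbolic case, in Sobolev spaces in \cite{BKZ}. Zero dispersion limits before wave breaking are treated in Sobolev spaces in \cite{MR} and by relative energies in \cite{GT}. We know of no earlier sharp sup norm estimate for such a nonlinear limit at Lipschitz or H\"older regularity.
\end{remark}

\begin{remark}
For linear equations with constant coefficients the exponent $2\alpha/3$ is familiar from second order difference schemes \cite{BTW}. Absorbing the loss between $L^2$ and $L^\infty$ by a very accurate approximation is an idea of Strang \cite{St}. We also use Kato's uniformly local norms \cite{Ka}, Lax's formula for the derivatives of the Riemann invariants \cite{La}, and a comparison of successive regularizations in the spirit of Bona and Smith \cite{BS}.
\end{remark}

\noindent\textbf{Notation.} From now on all functions are written in the variables $X,T$, and $\p=\p_X$. Norms are taken w.r.t.\ $X$, and estimates without a time argument are uniform in $T$. In Sections \ref{sec2}--\ref{sec4} we assume $\delta>0$, and $C$ depends only on $\alpha,\delta,M,T_0$. For $w>0$ we set
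\[
\|f\|_{[w]}=\sup_{Y\in\R}\Big(\frac1w\int_Y^{Y+w}|f|^2dX\Big)^{1/2}\le\|f\|_\infty .
\]
Then $\|K*f\|_{[w]}\le\|K\|_{L^1}\|f\|_{[w]}$, and $\|f\|_{[w']}\le\sqrt2\,\|f\|_{[w]}$ for $w'\ge w$. Sobolev's inequality on intervals of length $a\le w$ gives
\begin{equation}\label{sob}
a^k\|\p^kf\|_\infty\le C(w/a)^{1/2}\big(\|f\|_{[w]}+a^j\|\p^jf\|_{[w]}\big),\qquad 0\le k<j .
\end{equation}
Finally, $\kappa(k)=\max\{k-\alpha,0\}$. Since $j\mapsto\kappa(j+1)$ is convex, nondecreasing and zero at $j=0$, we have for $k_l\ge1$
\begin{equation}\label{super}
\sum_l\kappa(k_l)\le\kappa(k)\qquad\text{whenever}\qquad\sum_l(k_l-1)\le k-1 .
\end{equation}

\section{The improved approximation and its residual}\label{sec2}

With $s=u+v$, every solution of
\begin{equation}\label{first}
\begin{aligned}
\p_Tu&=\p q,&\qquad(1-\eps^2\p^2)\p_Tq&=\p(u+s^2),\\
\p_Tv&=z,&\eps^2(\p_Tz-\p^2v)&=-2v-s^2
\end{aligned}
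\end{equation}
yields a solution of \eqref{kgb}. For $\psi=(\psi_u,\psi_q,\psi_v,\psi_z)$ we put $\psi_s=\psi_u+\psi_v$. We denote by $\Res_u,\Res_q,\Res_v,\Res_z$ the right hand sides minus the left hand sides of the four equations, evaluated at $\psi$, and set
\[
\Res=(\Res_u,\Res_q,\Res_v,\eps^{-1}\Res_z).
\]

The Riemann invariants of \eqref{whitham} are $r_\pm=W\mp\int_0^Uc$. We write $r=(r_+,r_-)$, $(U,W)=\Theta(r)$ and $\xi=r_--r_+$. The quantities $U$, $\Theta'(r)$ and $\lambda=c(U)$ depend only on $\xi$, and \eqref{whitham} becomes
\begin{equation}\label{riem}
\p_Tr+A(\xi)\p r=0,\qquad A=\mathrm{diag}(\lambda,-\lambda).
\end{equation}
The Riemann invariants of the given solution in $\cW$ are called $\bar r$. Let $\mathcal I$ be the $\xi$-interval on which $-5/18+\delta/2\le U\le M+1$. All coefficient functions of $\xi$ are modified outside $\mathcal I$ so that they are smooth on $\R$ and constant near $\pm\infty$, with $\lambda>0$.

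Let $\cP_k$ consist of the scalar or vector valued finite sums of monomials
\[
g(\xi)\,\p^{k_1}r_\pm\cdots\p^{k_i}r_\pm,\qquad k_l\ge1,\quad k_1+\dots+k_i=k .
\]
In particular, $\cP_0$ consists of the functions of $\xi$. Our ansatz is
\begin{equation}\label{ansatz}
\psi=\sum_{j=0}^2\eps^{2j}(u_j,q_j,v_j,z_j)[r],\qquad(u_0,q_0)=\Theta(r),\quad v_0=H(u_0),
\end{equation}
where $r$ solves an amplitude system up to a defect $h$, namely
\begin{equation}\label{ampl}
\p_Tr+A(\xi)\p r+\cF[r]=h,\qquad\cF=\eps^2F_1+\eps^4F_2 .
\end{equation}

\begin{lemma}\label{formal}
There are $u_j,q_j,v_j\in\cP_{2j}$ and $F_j\in\cP_{2j+1}$ for $j=1,2$, and $z_j\in\cP_{2j+1}$ for $j=0,1,2$, with the following properties.
\begin{enumerate}
\item[{\rm(i)}] $F_j=B_j(\xi)\p^{2j+1}r+G_j$, where $B_j$ is a diagonal matrix and every monomial of $G_j$ has at least two differentiated factors.
\item[{\rm(ii)}] If $r$ satisfies \eqref{ampl} and $\xi\in\mathcal I$, then $\Res$ is a finite sum of terms $\eps^{k-1}Q$ with $Q\in\cP_k$, $6\le k\le11$, and of terms $\eps^kQ\,(\eps\p)^ih_\pm$ with $Q\in\cP_k$, $0\le k,i\le6$.
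\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_0=A\p r$, and let $D_j$ be the derivation which commutes with $\p$ and satisfies $D_jr=-F_j$. It maps $\cP_k$ to $\cP_{k+2j+1}$. We eliminate $\p_Tr$ by \eqref{ampl}. The terms containing $h$ have the stated form. In the other terms $\p_T$ is replaced by $D_0+\eps^2D_1+\eps^4D_2$. The coefficient of $\eps^{2j}$ then lies in $\cP_{2j}$ for $\Res_z$ and in $\cP_{2j+1}$ for the other three residuals, and no degree above $11$ occurs. So it suffices to cancel these coefficients for $j=0,1,2$.

For $j=0$ they vanish if $z_0=D_0v_0=H'(u_0)\p q_0$. Let $j\ge1$, put $S=u_0+v_0$, and write $K$ for terms which are determined by quantities of index less than $j$. The condition for $\Res_z$ is $2v_j+2S(u_j+v_j)=K$. It determines $v_j$ in terms of $u_j$ and gives $u_j+2S(u_j+v_j)=c^2u_j+K$. The conditions for $\Res_u$ and $\Res_q$ now read
\[
\Theta'F_j=D_0\binom{u_j}{q_j}+\p\Big(\mathcal A\binom{u_j}{q_j}\Big)+K,\qquad\mathcal A=-\begin{pmatrix}0&1\\c^2&0\end{pmatrix}.
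\]
They define $F_j$ for any choice of $(u_j,q_j)$. We take $(u_j,q_j)=\Theta'N_j(\xi)\p^{2j}r$ with a matrix $N_j$. Since $\mathcal A\Theta'=\Theta'A$, the coefficient of $\p^{2j+1}r$ in $F_j$ is $AN_j-N_jA$ plus a known matrix. As $\lambda>0$, we can choose $N_j$ to cancel its off-diagonal entries. Finally, the condition for $\Res_v$ defines $z_j$.
\end{proof}

The next result is proved in Section \ref{sec3}.

\begin{proposition}\label{key}
There are $\mu\in(0,1]$ and $\eps_0>0$, depending only on $\alpha,\delta,M,T_0$, with the following property. Let $\eps\in(0,\eps_0)$ and define $\ell$ by
\begin{equation}\label{ell}
\eps^2=\mu\ell^3 .
\end{equation}
Then there is a smooth function $r$ on $\Sigma$, with all derivatives of positive order bounded, such that
\begin{equation}\label{rest}
\|r-\bar r\|_\infty\le C\ell^\alpha,\qquad\|\p^kr\|_\infty\le C\ell^{-\kappa(k)}\quad(1\le k\le13),
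\end{equation}
and such that its defect in \eqref{ampl} satisfies
\begin{equation}\label{hest}
\|(\eps\p)^ih\|_{[1]}\le C\eps\ell^\alpha\quad(0\le i\le8).
\end{equation}
\end{proposition}

\begin{lemma}\label{reslemma}
For this $r$ and small $\eps$ the approximation \eqref{ansatz} satisfies
\begin{gather*}
\|(\psi_u,\psi_v)-(U,H(U))\|_\infty\le C\ell^\alpha,\qquad\|\p\psi_s\|_\infty+\|\p_T\psi_s\|_\infty\le C,\\
\|(\eps\p)^i\Res\|_{[1]}\le C\eps\ell^\alpha\quad(i=0,1,2).
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{rest} we have $\xi\in\mathcal I$ for small $\eps$. By \eqref{super}, $|Q|\le C\ell^{-\kappa(k)}$ for $Q\in\cP_k$ with $k\le13$. Since $(\eps/\ell)^2\le\ell$ and $\eps/\ell\le\eps^{1/3}$, it follows that
\begin{equation}\label{Q}
\begin{gathered}
\eps^{k-1}|Q|\le C\quad(k\ge1),\qquad\eps^k|Q|\le C\ell^\alpha\quad(k\ge2),\\
\eps^{k-1}|Q|\le C\eps\ell^\alpha\quad(k\ge6).
\end{gathered}
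\end{equation}
Together with \eqref{rest}, \eqref{hest} and Lemma \ref{formal} this gives all assertions. In $\p_T\psi_s$ the defect enters through $(\eps\p)^ih$ with $i\le4$. These terms are $\cO(\eps^{1/2}\ell^\alpha)$ in the sup norm by \eqref{hest} and \eqref{sob} with $a=\eps$, $w=j=1$.
\end{proof}

\section{The series of regularized amplitude systems}\label{sec3}

\subsection{The set-up and the linear estimate}

Put $m=26$. Fix an even $\rho\in C_c^\infty(-1,1)$ with $\int\rho=1$ whose moments of orders $1,\dots,m-1$ vanish. Let $\rho_a=a^{-1}\rho(\cdot/a)$ and $J_af=\rho_a*f$. Taylor's formula gives
\begin{equation}\label{taylor}
\|\p^k(1-J_a)f\|_{[w]}\le Ca^{m-k}\|\p^mf\|_{[w]},\qquad0\le k\le m .
\end{equation}
Until the proof of Proposition \ref{key} the number $\mu\in(0,1]$ in \eqref{ell} is a free parameter, and constants do not depend on it. We assume $\ell\le1/4$ and set
\[
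a_n=2^{-n}\ell,\qquad w_n=4^n\ell,\qquad\text{so that}\qquad\eps^2=\mu\,a_n^2w_n .
\]
Let $n_*$ be the largest $n$ with $w_n\le1$. Put $\cF_0=0$. For $1\le n\le n_*$ let $\cF_n$ arise from $\cF$ by replacing every $\p^kr$, $k\ge1$, by $\p^kJ_{a_n}r$. We consider the systems
\begin{equation}\label{En}
\p_Tr^n+A(\xi^n)\p r^n+\cF_n[r^n]=0,\qquad r^n(\cdot,0)=J_\ell\,\bar r(\cdot,0).
\end{equation}
If $\alpha=1$, the initial data are instead mollified on the scale $\ell$ with a nonnegative kernel. In both cases \eqref{class} yields
\begin{equation}\label{data}
\|(r^n-\bar r)(\cdot,0)\|_\infty\le C\ell^\alpha,\qquad\|\p^kr^n(\cdot,0)\|_\infty\le C\ell^{-\kappa(k)}\quad(1\le k\le m).
\end{equation}
For fixed $\eps$ and $n$ the term $\cF_n$ is of order zero. So the method of characteristics gives a local smooth solution of \eqref{En} with bounded derivatives of all positive orders. It can be continued as long as $\|\p r^n\|_\infty$ stays bounded.

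\begin{lemma}\label{window}
Let $0<a\le w\le1$ and $\eps^2\le a^2w$. Let $b_0,b_1,b_2$ be smooth with $|b_j|+|\p b_j|\le L$, and let $f$ be a smooth bounded scalar solution of
\begin{equation}\label{lin}
\p_Tf+b_0\p f+\sum_{j=1}^2\eps^{2j}b_j\p^{2j+1}J_af=g
\end{equation}
on a time interval $[0,T_1]\subset[0,T_0]$. Then, with $C$ depending only on $L$ and $T_0$,
\[
\|f(T)\|_{[w]}\le C\Big(\|f(0)\|_{[w]}+\int_0^T\|g\|_{[w]}\,dT'\Big).
\]
\end{lemma}

\begin{proof}
Fix $\chi_0\in C_c^\infty(-1,2)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[0,1]$. For a curve with $\gamma'(T)=b_0(\gamma(T),T)$ let $\chi=\chi_0((X-\gamma(T))/w)$. Then $|\p_T\chi+\p(b_0\chi)|\le C$, and $\phi=\chi b_j$ has Lipschitz constant at most $C/w$. The kernel $K=\p^{2j+1}\rho_a$ is odd, is supported in $[-w,w]$, and satisfies $\int|XK(X)|dX\le Ca^{-2j}$. Hence
\begin{align*}
2\Big|\int\phi f\,(K*f)\,dX\Big|&=\Big|\iint(\phi(X)-\phi(Y))K(X-Y)f(X)f(Y)\,dXdY\Big|\\
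&\le\frac{C}{wa^{2j}}\int_{|X-\gamma|\le3w}f^2dX\le Ca^{-2j}\|f\|_{[w]}^2 .
\end{align*}
Since $(\eps/a)^{2j}\le w$, multiplying \eqref{lin} by $2\chi f/w$ gives
\[
\frac d{dT}\,\frac1w\int\chi f^2dX\le C\|f\|_{[w]}\big(\|f\|_{[w]}+\|g\|_{[w]}\big).
\]
Every point lies on such a curve. We integrate in time, take the supremum over all curves and apply Gronwall's inequality.
\end{proof}

\subsection{The first system}

For $n=0$ the system \eqref{En} is \eqref{riem} with mollified data. For $\alpha=1$ mollification is not a small perturbation in the Lipschitz norm, so we have to show that it does not cause breaking before $T_0$.

\begin{lemma}\label{zero}
There are $\ell_0,L>0$, depending only on $\alpha,\delta,M,T_0$, such that for $\ell\le\ell_0$ the solution $r^0$ exists on $\Sigma$ and
\[
\|r^0-\bar r\|_\infty\le L\ell^\alpha,\qquad\|\p^kr^0\|_\infty\le L\ell^{-\kappa(k)}\quad(1\le k\le m).
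\]
\end{lemma}

\begin{proof}
The difference $d=r^0-\bar r$ satisfies $\p_Td+A(\xi^0)\p d=(A(\bar\xi)-A(\xi^0))\p\bar r$. Integration along the characteristics of $r^0$ gives $\|d\|_\infty\le C\ell^\alpha$ as long as $r^0$ exists, with $C$ independent of $\p r^0$.

Let $r$ be any Lipschitz solution of \eqref{riem} and let $\gamma(y,T)$ be the flow of $\pm\lambda$ with $\gamma(y,0)=y$. The map $(y,T)\mapsto(\gamma,T)$ is bi-Lipschitz, so the chain rule holds almost everywhere. Along the flow $r_\pm$ is constant and
\[
\p r_\pm\,\p_y\gamma=\p r_\pm(y,0),\qquad\frac{d\xi}{dT}=2\lambda\,\p r_\mp,\qquad\p_T\p_y\gamma=\lambda'(\p r_\mp-\p r_\pm)\p_y\gamma .
\]
Thus $\frac d{dT}(\lambda^{-1/2}\p_y\gamma)=-\lambda^{-1/2}\lambda'\,\p r_\pm(y,0)$. For almost all $y$ and all $T$ we obtain
\begin{equation}\label{lax}
\lambda^{-1/2}\p_y\gamma=\phi_0(y)-\p r_\pm(y,0)\,\phi_1(y,T),
\end{equation}
where $\phi_0=\lambda^{-1/2}|_{T=0}$ and $\phi_1$ is the integral of $\lambda^{-1/2}\lambda'$ along the characteristic.

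For $\bar r$ the Lipschitz bound shows that the left hand side of \eqref{lax} is at least some $\nu_0=\nu_0(\delta,M,T_0)>0$, and that $\bar\phi_0,\bar\phi_1$ are bounded and uniformly Lipschitz in $y$. We claim that for small $\ell$
\[
\bar\phi_0(y)-\p r^0_\pm(y,0)\,\bar\phi_1(y,T)\ge3\nu_0/4 .
\]
For $\alpha=1$ this follows by convolving the inequality for $\bar r$ with the nonnegative kernel, at the cost of an error $\cO(\ell)$. For $\alpha>1$ it follows from $\|\p d(\cdot,0)\|_\infty\le C\ell^{\alpha-1}$.

Since $\|d\|_\infty\le C\ell$ and $\bar r$ is Lipschitz, the flows of $r^0$ and $\bar r$ differ by $\cO(\ell)$, and so do their functions $\phi_0,\phi_1$. Hence \eqref{lax} for $r^0$ is at least $\nu_0/2$. Therefore $|\p r^0|\le C$, and $r^0$ exists on $\Sigma$.

For $k\ge2$ the function $\p^kr^0_\pm$ solves a transport equation. Its right hand side consists of monomials with $\sum(k_l-1)\le k-1$, so a factor of order $k$ is accompanied only by factors of order one. The remaining bounds follow by induction from \eqref{super}, \eqref{data} and Gronwall's inequality.
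\end{proof}

\subsection{Summation of the series}

\begin{lemma}\label{series}
For sufficiently small $\mu$, for $\ell\le\ell_0$ and for $1\le n\le n_*$ the solution $r^n$ exists on $\Sigma$ and satisfies
\[
\begin{array}{lll}
{\bf a)}&\|\p^kr^n\|_\infty\le(L+1)\ell^{-\kappa(k)},&1\le k\le13,\\[1mm]
{\bf b)}&\|\p^kr^n\|_{[w_n]}\le C\ell^{-\kappa(k)},&1\le k\le m,\\[1mm]
{\bf c)}&\|\p^k(r^n-r^{n-1})\|_\infty\le C\mu^{1/3}2^{-n}\ell^{\alpha-k},\quad&0\le k\le13,
\end{array}
\]
with $C$ independent of $n$, $\mu$ and $\eps$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$, a) and b) hold by Lemma \ref{zero}. Let $n\ge1$ and write $r=r^n$, $a=a_n$, $w=w_n$, $J=J_a$. We work on a time interval on which $r$ exists and satisfies a) with $L+2$ in place of $L+1$. There Lemma \ref{window} applies with $b_0=\pm\lambda(\xi)$ and with the diagonal entries of $B_j(\xi)$ as $b_j$.

\medskip
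{\bf i)} Let $Y=\max_{1\le k\le m}\ell^{\kappa(k)}\|\p^kr\|_{[w]}$. For $1\le k\le m$ the function $f=\p^kr_\pm$ solves \eqref{lin}. Here $g$ is a sum of products of a bounded function of $\xi$ with at least two differentiated factors, whose orders we call $k_l$.

The products coming from $A\p r$ satisfy $\sum(k_l-1)\le k-1$. The other products carry $\eps^{2j}$ and have total order $k+2j+1$, of which at most $k$ falls on unmollified factors. In these we move derivatives from the mollified factors onto the kernel $\rho_a$. We stop when $2j$ derivatives have been moved or when all mollified factors have order one. This costs at most $Ca^{-2j}\le C\eps^{-2j}$, and in either case it leaves $\sum(k_l-1)\le k-1$.

Since $k-1<26$, at most one factor has order greater than $13$. We estimate a factor of highest order by means of $Y$ and all others by a). By \eqref{super}, $\|g\|_{[w]}\le C\ell^{-\kappa(k)}Y$. Lemma \ref{window}, \eqref{data} and Gronwall's inequality give $Y\le C$. This is b), and its constant does not depend on the previous steps.

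\medskip
{\bf ii)} The components of $d=r^n-r^{n-1}$ vanish at $T=0$ and solve \eqref{lin} with right hand side $g-h_n$, where
\[
h_n=\cF_n[r^{n-1}]-\cF_{n-1}[r^{n-1}].
\]
The term $g$ collects $(A(\xi^n)-A(\xi^{n-1}))\p r^{n-1}$ and the corresponding differences of the coefficients $B_j$ and of the regularized $G_j$. We have
\[
\|\p^kJd\|_{[w]}\le Ca^{-k}\|d\|_{[w]},\qquad\|\p^kJr^n\|_\infty+\|\p^kJr^{n-1}\|_\infty\le Ca^{1-k}\quad(k\ge1).
\]
By Lemma \ref{formal}(i), every product in $g$ which carries $\eps^{2j}$ contains at least one factor of the second kind. It is therefore bounded by $C(\eps/a)^{2j}\|d\|_{[w]}$. Hence $\|g\|_{[w]}\le C\|d\|_{[w]}$.

For $n=1$, Lemma \ref{zero} and \eqref{super} give $\|h_1\|_\infty\le C(\eps^2\ell^{\alpha-3}+\eps^4\ell^{\alpha-5})\le C\mu\ell^\alpha$. For $n\ge2$ we write $h_n$ as a sum of products each containing a factor $\p^k(J_{a_n}-J_{a_{n-1}})r^{n-1}$. By \eqref{taylor} and b) for $n-1$, its $[w]$-norm is at most $Ca^{m-k}\ell^{\alpha-m}$. The other factors are bounded by $Ca^{-k_l}$. So in both cases
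\[
\|h_n\|_{[w]}\le C\eps^2a^{m-3}\ell^{\alpha-m}=C\mu2^{-n(m-3)}\ell^\alpha .
\]
Lemma \ref{window} and Gronwall's inequality give the same bound for $\|d\|_{[w]}$. Moreover, $\|\p^md\|_{[w]}\le C\ell^{\alpha-m}$ by b). We apply \eqref{sob} with $j=m$ on intervals of length $\mu^{1/m}a$. Since $w/a=2^{3n}$, this yields
\[
\|\p^kd\|_\infty\le C\mu^{1-(k+1/2)/m}\,2^{n(k+9/2-m)}\,\ell^{\alpha-k}.
\]
For $k\le13$ and $m=26$ this implies c).

\medskip
{\bf iii)} We sum c) over the steps $1,\dots,n$ and use $\ell^{\alpha-k}\le\ell^{-\kappa(k)}$. This gives
\[
\|\p^kr^n\|_\infty\le(L+C\mu^{1/3})\ell^{-\kappa(k)},\qquad1\le k\le13 .
\]
If $C\mu^{1/3}\le1$, then a) holds with $L+1$. By continuity in $T$, the solution exists and satisfies a)--c) on all of $[0,T_0]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We fix $\mu$ as in Lemma \ref{series} and take $r=r^{n_*}$. Then \eqref{rest} follows from Lemma \ref{zero}, from a), and from summing c) with $k=0$. Since $w_{n_*}>1/4$, the number $a=a_{n_*}$ satisfies $a\le2\mu^{-1/2}\eps$.

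The defect is $h=\cF[r]-\cF_{n_*}[r]$. For $i\le8$, the function $\eps(\eps\p)^ih$ is a sum of products of a bounded function of $\xi$, bounded factors $(\eps\p)^{k}r$ or $(\eps\p)^{k}J_ar$, and one factor $(\eps\p)^k(1-J_a)r$. All orders satisfy $1\le k\le13$. By \eqref{taylor} and b) the last factor has $[1]$-norm at most $C(\eps/\ell)^m\ell^\alpha\le C\eps^2\ell^\alpha$. This proves \eqref{hest}.
\end{proof}

\section{The error equations and the energy estimates}\label{sec4}

Let $\psi$ be the approximation of Lemma \ref{reslemma}. We write $(u,q,v,z)=\psi+R$ and put
\[
R_s=R_u+R_v,\qquad\Pi_u=R_u+2\psi_sR_s,\qquad\Pi_v=2R_v+2\psi_sR_s .
\]
Then \eqref{first} is equivalent to
\begin{equation}\label{error}
\begin{aligned}
\p_TR_u&=\p R_q+g_u,&\quad(1-\eps^2\p^2)\p_TR_q&=\p(\Pi_u+g)+g_q,\\
\p_TR_v&=R_z+g_v,&\eps^2(\p_TR_z-\p^2R_v)&=-\Pi_v-g+g_z,
\end{aligned}
\end{equation}
with $g=R_s^2$ and $(g_u,g_q,g_v,g_z)=(\Res_u,\Res_q,\Res_v,\Res_z)$.

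The operators $(1-\eps^2\p^2)^{-1}$ and $\eps\p(1-\eps^2\p^2)^{-1}$ are convolutions with kernels of $L^1$-norm one. So for fixed $\eps$ the first line is an ordinary differential equation in $C_b^k\times C_b^{k+1}$, and the second is a semilinear wave equation. Iteration with d'Alembert's formula gives local solutions for data in $C_b^\infty$. They can be continued as long as $\|R_s\|_\infty$ stays bounded. We define
\[
\|R\|_E=\|(R_u,R_q,\eps\p R_q,R_v,\eps\p R_v,\eps R_z)\|_{[1]},\qquad\cN=\|R\|_E+\|\eps\p R\|_E .
\]

\begin{lemma}\label{energy}
For small $\eps$ and arbitrary $g,g_u,g_q,g_v,g_z$, every $C_b^\infty$ solution of the linear system \eqref{error} satisfies
\[
\|R(T)\|_E\le C\Big(\|R(0)\|_E+\int_0^T\mathcal G\,dT'\Big),
\]
where $\mathcal G=\|(\eps^{-1}g,g_u,g_q,g_v,\eps\p g_v,\eps^{-1}g_z)\|_{[1]}$.
\end{lemma}

\begin{proof}
Consider the density
\[
e=\tfrac12\big(R_q^2+\eps^2(\p R_q)^2+\eps^2R_z^2+\eps^2(\p R_v)^2+R_u^2+2R_v^2\big)+\psi_sR_s^2 .
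\]
Since $R_s^2\le\frac32(R_u^2+2R_v^2)$, we have
\[
R_u^2+2R_v^2+2\psi_sR_s^2\ge\big(1+3\min\{\psi_s,0\}\big)(R_u^2+2R_v^2).
\]
By Lemma \ref{reslemma} and $\delta>0$, the function $\psi_s$ is bounded and $\psi_s\ge-1/3+1/C$ for small $\eps$. So $e$ is comparable to the square of the vector in the definition of $\|R\|_E$. No smallness of $\psi_s$ is needed. From \eqref{error} we compute
\begin{align*}
\p_Te={}&\p\big(R_q\Gamma+\eps^2R_z\p R_v\big)+R_s^2\,\p_T\psi_s-g\,(\p R_q+R_z)\\
&+\Pi_ug_u+R_qg_q+\Pi_vg_v+\eps^2\p R_v\,\p g_v+R_zg_z,
\end{align*}
where
\[
\Gamma=\Pi_u+g+\eps^2\p\p_TR_q=(1-\eps^2\p^2)^{-1}(\Pi_u+g+\eps^2\p g_q).
\]
In particular, $\|\Gamma\|_{[1]}\le C(\|R\|_E+\mathcal G)$. With $\chi_0$ from the proof of Lemma \ref{window} we find for every $Y\in\R$
\[
\frac d{dT}\int\chi_0(X-Y)\,e\,dX\le C\|R\|_E(\|R\|_E+\mathcal G).
\]
We integrate in time, take the supremum over $Y$ and apply Gronwall's inequality.
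\end{proof}

\begin{lemma}\label{stab}
There is a $\theta>0$ such that for small $\eps$ and all $R(0)\in C_b^\infty$ with $\cN(0)\le\theta\eps^{3/2}$ the solution of the nonlinear error equations exists on $[0,T_0]$ and
\[
\|(R_u,R_v)\|_\infty\le C\eps^{-1/2}\big(\cN(0)+\eps\ell^\alpha\big).
\]
\end{lemma}

\begin{proof}
We apply Lemma \ref{energy} to $R$ and to $\eps\p R$. The latter solves \eqref{error} with $\eps\p$ applied to the residuals and with $g=2R_s\,\eps\p R_s+2\eps(\p\psi_s)R_s$. By \eqref{sob}, $\|(R_u,R_v)\|_\infty\le C\eps^{-1/2}\cN$. So Lemma \ref{reslemma} gives
\[
\cN(T)\le C\big(\cN(0)+\eps\ell^\alpha\big)+C\int_0^T(1+\eps^{-3/2}\cN)\,\cN\,dT' .
\]
As long as $\cN\le\eps^{3/2}$ we obtain $\cN\le C(\cN(0)+\eps\ell^\alpha)$. Since $\eps\ell^\alpha\le C\eps^{5/3}$, this bound is less than $\eps^{3/2}/2$ for small $\theta$ and $\eps$. Hence it holds up to $T_0$.
\end{proof}

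\begin{proof}[Proof of Theorem \ref{main}]
Take $R(0)=0$. By Lemmas \ref{reslemma} and \ref{stab} the left hand side of \eqref{mainest} is at most $C\ell^\alpha+C\eps^{1/2}\ell^\alpha\le C\eps^{2\alpha/3}$.
\end{proof}

\section{Lower bounds for the error}\label{sec5}

We use simple waves, that is, solutions of \eqref{whitham} with $W=-\int_0^Uc$ and $\p_TU+c(U)\p U=0$. Fix a constant state $\bar U>-5/18$ with associated values $\bar V,\bar S,\bar c$. Suppose that
\[
\beta=\bar c^{\,2}+\frac{2\bar S^3}{(1+\bar S)^3}\ne0,\qquad\text{and put}\qquad N=\Big(\frac{4\pi\bar c}{|\beta|T_0}\Big)^{1/3}\eps^{-2/3}.
\]
In the next lemma all constants may depend on $\bar U$ and $T_0$.

\begin{lemma}\label{lower}
There is a $\theta_0>0$ such that for small $\eps$ and $0<\eta\le\theta_0/N$ the simple wave with $U(X,0)=\bar U+\eta\cos(NX)$ exists on $\Sigma$ and satisfies
\[
|U-\bar U|\le\eta,\qquad|\p U|\le2\eta N,\qquad\err(U,\eps)\ge\eta/4 .
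\]
\end{lemma}

\begin{proof}
Existence and the first two bounds follow from the method of characteristics if $\theta_0$ is small. Let $(u,v)$ be a bounded solution of \eqref{kgb} with error $\Delta\le\eta$. Then $\sigma=u+v-\bar S=\cO(\eta)$.

Fix $\chi\in C_c^\infty$ with $\chi\ge0$ and $\int\chi=1$. Let $\widehat f$ denote the weak-$*$ limit in $L^\infty(0,T_0)$ of
\[
\frac1\Lambda\int\chi(X/\Lambda)f(X,T)e^{-iNX}dX
\]
along a sequence $\Lambda\to\infty$, chosen such that the limits exist for $f=u-\bar U$, $v-\bar V$ and $\sigma^2$. Derivatives of the cut-off do not contribute in the limit. With $k=\eps N$ the vector $\zeta=(\widehat{u-\bar U},\widehat{v-\bar V})$ therefore solves
\[
\mathsf M\zeta''+N^2\mathsf L\zeta=-N^2\widehat{\sigma^2}\binom11,
\]
where
\[
\mathsf M=\begin{pmatrix}1+k^2&0\\0&k^2\end{pmatrix},\qquad\mathsf L=\begin{pmatrix}1+2\bar S&2\bar S\\2\bar S&2+2\bar S+k^2\end{pmatrix}.
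\]
For small $k$ the equation $\det(\mathsf L-\nu\mathsf M)=0$, that is,
\begin{equation}\label{disp}
\nu(1+k^2)=1+2\bar S-\frac{4\bar S^2}{2+2\bar S+k^2(1-\nu)},
\end{equation}
has a solution $\nu=\bar c^{\,2}-\beta k^2+\cO(k^4)$ with a bounded kernel vector $(1,\vartheta)$. By symmetry of the matrices, $y=(1+k^2)\zeta_1+k^2\vartheta\zeta_2$ satisfies
\[
y''+\Omega^2y=\cO(N^2\eta^2),\qquad\Omega=N\sqrt\nu=\bar cN-\frac\beta{2\bar c}\eps^2N^3+o(1).
\]
Let $\tau$ be the largest number in $[0,T_0/2]$ with $\bar cN\tau\in2\pi\mathbb Z$. By the choice of $N$ we have $\cos(\Omega\tau)\to-1$ as $\eps\to0$. Variation of constants gives
\[
y(0)-2\cos(\Omega\tau)y(\tau)+y(2\tau)=\cO(N\eta^2).
\]
On the other hand, the Fourier coefficient $Z=\widehat{U-\bar U}$ satisfies $Z'+i\bar cNZ=\cO(N\eta^2)$ and $Z(0)=\eta/2$. Therefore
\[
Z(0)-2\cos(\Omega\tau)Z(\tau)+Z(2\tau)=\eta\,(1-\cos(\Omega\tau))+\cO(N\eta^2).
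\]
Finally, $|y-Z|\le\Delta+Ck^2\eta$ almost everywhere, and hence everywhere by continuity. Subtracting the two relations gives $4\Delta\ge(2-o(1)-C\theta_0)\eta\ge\eta$ for small $\theta_0$ and $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We take $\eta=\theta N^{-\alpha}$ in Lemma \ref{lower}. If $\bar U\le0$, then $\bar c\le1$. So for small $\eps$ the left hand side of \eqref{class} is at most $|\bar U|+C_0\theta$, with $C_0$ independent of $\bar U$. Whenever these waves belong to $\cW$ and $\eta N\le\theta_0$, we obtain
\begin{equation}\label{lowest}
\liminf_{\eps\to0}\eps^{-2\alpha/3}\err(\cW,\eps)\ge\frac\theta4\Big(\frac{|\beta|T_0}{4\pi\bar c}\Big)^{\alpha/3}.
\end{equation}

a) Choose $\bar U=0$, so that $\bar c=\beta=1$, and $\theta=\min\{\theta_0,M/C_0\}$.

b) Since $\alpha>1$, we have $\eta N\to0$. So \eqref{lowest} holds with $\theta=1/(2C_0)$ for every $\bar U\in(-5/18,0)$ with $\beta\ne0$. As $\bar U\downarrow-5/18$ we have $\bar c\to0$ and $\beta\to-1/4$, and the right hand side of \eqref{lowest} tends to infinity.

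c) Suppose that there are solutions with error $o(\eps^2)$ along a sequence $\eps\to0$. They satisfy
\[
\p_T^2u-\p^2(u+s^2)=\eps^2\p_T^2\p^2u,\qquad2v+s^2=-\eps^2(\p_T^2-\p^2)v .
\]
Both left hand sides vanish at $(U,V)$, so they are $o(\eps^2)$ as distributions. Dividing by $\eps^2$ we get $\p_T^2\p^2U=0$ and $(\p_T^2-\p^2)H(U)=0$. The first identity means $\p^4p(U)=0$. Since $p(U)$ is bounded and $p$ is strictly increasing on $[-5/18,\infty)$, the function $U$ does not depend on $X$. Then $\p_T^2U=0$, and the second identity becomes $H''(U)(\p_TU)^2=0$. As $H''<0$, the function $U$ is constant.
\end{proof}

\begin{remark}
The exponent $2\alpha/3$ is also attained by a single solution which does not depend on $\eps$. Take the simple wave with initial condition $\theta\sum_{j\ge1}2^{-j\alpha}\chi_j(X)\cos(2^jX)$ and small $\theta$. Here the $\chi_j$ are bounded in $C_b^3$, have disjoint supports, and each equals one on arbitrarily long intervals. The proof of Lemma \ref{lower} is unchanged if the cut-offs are translated into these intervals. Choosing $\eps$ such that $N=2^j$, we find $\limsup_{\eps\to0}\eps^{-2\alpha/3}\err(U,\eps)>0$.
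\end{remark}

\section{Discussion}\label{sec6}

The solutions in Theorem \ref{main} have the initial values $\psi(\cdot,0)$, which are given by \eqref{ansatz} in terms of the mollified Whitham data. If neither the mollification nor the correction terms are used, as in \cite[Theorem 5.1]{DSS}, we obtain the following result. For $\alpha=3$ it gives the order $\eps^{3/2}$ of that theorem in the sup norm, without smallness or decay.

\begin{theorem}
Let $9/4<\alpha\le3$, $\delta>0$ and $(U,W)\in\cW$. For small $\eps$ the solution of \eqref{kgb} with
\[
(u,\p_tu,v,\p_tv)(x,0)=\big(U,\ \eps\p_XW,\ H(U),\ \eps H'(U)\p_XW\big)(\eps x,0)
\]
exists for $0\le t\le T_0/\eps$, and the left hand side of \eqref{mainest} is at most $C\eps^{2\alpha/3-1/2}$.
\end{theorem}

\begin{proof}
At $T=0$ we have $R=(U,W,H(U),H'(U)\p W)-\psi$ and $\|\p^i(r-\bar r)\|_\infty\le C\ell^{\alpha-i}$ for $i\le2$. With \eqref{Q} and $z_0=H'(u_0)\p q_0$ this gives $\cN(0)\le C\ell^\alpha=o(\eps^{3/2})$. Mollifying $R(0)$ does not increase $\cN(0)$, so Lemma \ref{stab} applies to the mollified data. For fixed $\eps$ the corresponding solutions converge uniformly as the mollification is removed, by d'Alembert's formula and Gronwall's inequality. The bound passes to the limit.
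\end{proof}

We do not claim that the regularity or the exponent in this last theorem is optimal. Two cases also remain open in connection with Theorem \ref{main}. The first is the borderline case $\alpha=1$, $\delta=0$, which Theorem \ref{sharp} b) does not cover. The second concerns solutions which enter the elliptic region $-1/2<U<-5/18$. There \eqref{disp} has a root $\nu<0$ for small $k$. So constant states are unstable with growth rates of order one in $t$, and Lemma \ref{energy} fails. We have not decided whether individual smooth solutions in this region can still be followed by specially chosen solutions of \eqref{kgb}.

\end{document}
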